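\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NSW}{\mathtt{NSW}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vare}{\varepsilon}

\title{Nash Social Welfare with Large and Small Goods:\\ Improved Algorithms and a Limit on Dictator Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Nash social welfare with additive valuations, the published approximation ratio is about $e^{1/e}\approx1.445$ and the published hardness factor is about $1.076$. The hardness proof and the standard bad example for $e^{1/e}$ have the same shape: in the good allocation, each agent has either one large good or many small goods. We call such allocations polarized and show that they can be approximated much better than $e^{1/e}$.
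\begin{itemize}
\item[-] On every additive instance, a randomized polynomial time algorithm comes within a factor $2^{1/4}+\vare\approx1.189$ of every polarized allocation. It is not told which goods are large, and the agents need not agree on this.
\item[-] Suppose that each small good interests a bounded number of agents and that any two agents overlap little, as in the known dictator test reduction. Then the factor improves to $2/\sqrt3+\vare\approx1.155$, even with arbitrary agent weights. This matches an integrality gap of the configuration LP.
\end{itemize}
Consequently, unless $\mathrm{NP}=\mathrm{RP}$, no change of the test distribution in that reduction gives hardness above $2/\sqrt3$ as long as it has bounded arity and is pairwise independent. No reduction with polarized YES allocations gives hardness above $2^{1/4}$.
\end{abstract}

\section{Introduction}

A set $G$ of indivisible goods is to be divided among a set $N$ of $n$ agents with additive valuations $v_i$. The \emph{Nash social welfare} of an allocation $X$ is
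\[
\NSW(X)=\prod_{i\in N}v_i(X_i)^{w_i},
\]
where the positive weights $w_i$ sum to one. The instance is \emph{unweighted} if every $w_i$ equals $1/n$.

The best approximation ratio for this objective is unknown. Viswanathan \cite{V1} brought dictator tests to the problem and proved hardness of $\sqrt[3]{81/65}-\vare$ under the unique games conjecture. (A proof of the conjecture has since been announced \cite{UG}.) He asked whether other pairwise independent distributions lead to stronger results. Since the known algorithms stop near $e^{1/e}$, one might hope that a good enough test would close most of the gap.

We show that it cannot, by giving better algorithms for the kind of allocation that such a test hides.

\begin{definition}\label{def:pol}
A bundle $B$ is \emph{$\delta$-polarized} for agent $i$ if $\max_{g\in B}v_i(g)$ is at least $(1-\delta)v_i(B)$ or at most $\delta v_i(B)$. An allocation is \emph{$\delta$-polarized} if all but at most $\delta n$ agents receive a $\delta$-polarized bundle.
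\end{definition}

Polarized allocations are also where the factor $e^{1/e}$ comes from. Take $n$ identical agents, $n-k$ huge goods and many tiny goods. Give the huge goods to distinct agents and spread the tiny goods evenly over all $n$ agents. This allocation is Pareto optimal and envy-free up to one good (EF1). Against the allocation that gives the tiny goods only to the other $k$ agents, it loses a factor approaching $(n/k)^{k/n}$. At $k=n/e$ this is $e^{1/e}$.

\subsection{Main Results}

Our first result makes no assumption on the additive valuations.

\begin{theorem}\label{thm:pol}
For every $\vare>0$ there is a randomized polynomial time algorithm with the following guarantee. On any unweighted instance with additive valuations, its output $X$ satisfies
\[
\E[\ln\NSW(X)]\ \ge\ \ln\NSW(O)-\ln 2^{1/4}-9\delta\ln(1/\delta)-\vare
\]
for every $\delta\in(0,1/e]$ and every $\delta$-polarized allocation $O$.
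\end{theorem}

\paragraph{Related Work.}
Cole and Gkatzelis \cite{CG} gave the first constant approximation. Barman, Krishnamurthy and Vaish \cite{BKV} obtained $e^{1/e}+\vare$ through EF1 allocations, and Viswanathan \cite{V2} recently improved this by a small constant. Bei et al.\ \cite{Bei} showed that the configuration LP has integrality gap at least $2^{1/4}$ on general unweighted instances.

\medskip
Our second result uses a further property of instances built from dictator tests.

\begin{definition}\label{def:diff}
A set $D\subseteq G$ is \emph{$(d,\delta)$-diffuse} if
\begin{enumerate}
\item[(a)] every good in $D$ is valued positively by at most $d$ agents;
\item[(b)] $v_i(g)\le\delta v_i(D)$ for all $i\in N$ and $g\in D$;
\item[(c)] $v_i(\{g\in D:v_k(g)>0\})\le\delta v_i(D)$ for all agents $i\ne k$.
\end{enumerate}
For disjoint $H,D\subseteq G$, an \emph{$(H,D)$-allocation} gives every agent either a single good of $H$ or a subset of $D$.
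\end{definition}

\begin{theorem}\label{thm:diff}
Let $\vare\in(0,1/2]$ and $\delta\le(\vare/d)^3$. There is a randomized polynomial time algorithm that takes a weighted instance with additive valuations and a $(d,\delta)$-diffuse set $D$, and outputs an allocation $X$ with
\[
\E[\ln\NSW(X)]\ \ge\ \ln\NSW(O)-\ln\frac2{\sqrt3}-6\vare
\]
for every $(G\setminus D,D)$-allocation $O$.
\end{theorem}

The constant $2/\sqrt3$ cannot be improved by comparing with the configuration LP (Proposition \ref{prop:gap}).

\paragraph{Related Work.}
For general weighted instances, Feng and Li \cite{FL} obtained $e^{1/e}+\vare$ by rounding the configuration LP, and this is tight for that LP \cite{Bei}. Feng, Hu and Li \cite{FHL} develop a convex programming approach to the same ratio.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Benchmark & Prior ratio & Hardness in \cite{V1} & Our ratio\\
\midrule
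Polarized, unweighted & $\approx1.445$ & $\approx1.076$ & $2^{1/4}\approx1.189$\\
Diffuse small goods, any weights & $\approx1.445$ & $\approx1.076$ & $2/\sqrt3\approx1.155$\\
\bottomrule
\end{tabular}
\caption{Our results as $\vare,\delta\to0$. The prior ratios are those for general instances.}
\end{table}

\begin{remark}
We do not determine the approximation threshold of the general problem, and we do not improve its worst-case ratio. Our guarantees do not cover optimal allocations in which a constant fraction of the agents rely on goods of intermediate size, such as two goods of equal value. Theorem \ref{thm:pol} shows that any hardness proof above $2^{1/4}$ for the unweighted problem must use such bundles.
\end{remark}

\subsection{Overview of Proof Technique}

Suppose first that the goods are split into large goods $H$ and divisible small goods $D$. Call an agent \emph{open} if it receives no large good. We solve a relaxation in which agent $i$ is open with probability $z_i$ and, when open, asks for a fraction $y_{ig}\le1$ of each small good $g$.

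If agent $i$ simply keeps its average share $z_iy_{ig}$, it loses $z_i\ln(1/z_i)$ in expected log utility, which can be $1/e$. We instead decide first who is open and only then divide the small goods. The best log welfare of a set of open agents is a submodular function of that set. The matching of large goods can be rounded so that every submodular function does at least as well as if agents were open independently.

What remains is a question about one divisible good and independent requests. We answer it in two ways. The first rule limits each agent's expected logarithmic loss to $(\ln2)/4$. The second gives an open agent, in expectation, at least $(3/4)^{1/(2z_i)}$ times its request. On diffuse instances utilities concentrate, so the second rule loses only about $\frac12\ln\frac43$.

For Theorem \ref{thm:pol} we must also find $H$ and $D$. We take $H$ from a maximum product matching. Then we let every agent pick one more good, which pays for rounding its fractional bundle. Setting aside these at most $2n$ goods costs a polarized allocation very little.

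\subsection{Other Related Work}

Setting aside matched goods and later rematching them is due to Garg, Kulkarni and Kulkarni \cite{GKK}; see also \cite{GHV}. Rounding the large goods with controlled correlation and then resolving conflicts on small goods appears in work on max-min allocation \cite{AS} and budgeted allocation \cite{K}. Our rounding step is the dependent rounding of \cite{GKPS}, analyzed with the convexity argument of pipage rounding \cite{CCPV}. The rules for one good are variants of fair contention resolution \cite{FV}. What we add is the choice of guarantees that depend on $z_i$, the two sharp inequalities behind them, and their use for Nash welfare.

\section{Preliminaries}

We write $v_{ig}=v_i(\{g\})$, and $v_i(s_i)=\sum_g v_{ig}s_{ig}$ for a fractional bundle $s_i$. All input numbers are nonnegative rationals. We assume that some allocation has positive Nash welfare, since otherwise our theorems are trivial. Expressions of the form $0\cdot\ln(\cdot)$ equal $0$.

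Fix $D\subseteq G$. For a set $S$ of agents, each with $v_i(D)>0$, define
\[
F(S)=\max\Big\{\sum_{i\in S}w_i\ln v_i(s_i)\ :\ s\in\mathbb R_{\ge0}^{S\times D},\ \sum_{i\in S}s_{ig}\le1\text{ for all }g\in D\Big\}.
\]
This is the Eisenberg--Gale program. We use two standard facts.

\begin{fact}[\cite{DPSV,Cole}]\label{fact:eg}
An optimal solution can be computed in polynomial time. Moreover,
\[
F(S)=\inf_{p\in\mathbb R_{>0}^D}\Big(\sum_{g\in D}p_g+\sum_{i\in S}u_i(p)\Big),
\quad\text{where}\quad u_i(p)=w_i\ln\Big(\max_{g\in D}\frac{w_iv_{ig}}{p_g}\Big)-w_i.
\]
\end{fact}

\begin{fact}[\cite{BD}]\label{fact:round}
A fractional allocation $s$ of $D$ can be turned in polynomial time into an integral allocation $Y$ of $D$ with $v_i(Y_i)\ge v_i(s_i)-\max_{g\in D}v_{ig}$ for every agent $i$.
\end{fact}

\begin{lemma}\label{lem:sub}
$F$ is submodular.
\end{lemma}
\begin{proof}
Take prices $p$ for $S$ and $q$ for $T$. Use the coordinatewise maximum $p\vee q$ for $S\cup T$ and the minimum $p\wedge q$ for $S\cap T$. The sum of all prices is unchanged. Also
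\[
u_i(p\vee q)\le\min\{u_i(p),u_i(q)\},\qquad u_i(p\wedge q)=\max\{u_i(p),u_i(q)\}.
\]
So no agent's total contribution increases. Taking the infimum over $p$ and $q$ gives $F(S\cup T)+F(S\cap T)\le F(S)+F(T)$.
\end{proof}

Finally, for $t\in(0,1)$ let
\[
\psi(t)=\frac1t\ln\frac1{1-t}=\int_0^1\frac{du}{1-ut}.
\]
The function $\psi$ is increasing. It is log-convex, being an integral of log-convex functions. Note that $\psi(1/2)=2\ln2$.

\section{Dividing a Single Good}\label{sec:one}

In this section, $Z_i$ are independent $\{0,1\}$ random variables with means $z_i>0$. Agent $i$ is open if $Z_i=1$. The \emph{requests} $y_i\in[0,1]$ satisfy $\sum_iz_iy_i\le1$. A \emph{sharing rule} assigns to each outcome $Z$ shares $s_i(Z)\ge0$ of sum at most one, with $s_i(Z)=0$ whenever $Z_i=0$. A share may exceed the request.

Both lemmas below are sharp for two agents with $z_i=1/2$ and $y_i=1$.

\begin{lemma}\label{lem:log}
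There is a sharing rule such that $\E[Z_i\ln(y_i/s_i)]\le(\ln2)/4$ for every $i$ with $y_i>0$.
\end{lemma}
\begin{proof}
Put $c=(\ln2)/4>0.173$, and call the expectation in the lemma the \emph{loss} of $i$. The requirement is $\E[Z_iy_i\ln(y_i/s_i)]\le cy_i$ for all $i$. The function $y\ln(y/s)$ is jointly convex in $(y,s)$, so the set of request vectors that admit such a rule is convex. We may therefore assume that $y$ is a vertex of the polytope of requests, and so has at most one fractional coordinate.

Let $U=\{i:y_i=1\}$ and $m=\sum_{i\in U}z_i$. Let $K$ be the number of open agents in $U$. Since $\ln K\le(K-1)\ln2$ for positive integers $K$,
\begin{equation}\label{eq:unit}
\E[Z_i\ln K]\le z_i(m-z_i)\ln2\qquad\text{for all }i\in U.
\end{equation}
If no coordinate is fractional, divide the good equally among the open agents of $U$. By \eqref{eq:unit}, each loss is at most $z_i(1-z_i)\ln2\le c$.

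Otherwise call the fractional agent $0$, so that $m+z_0y_0\le1$. We use a rule with a parameter $t\in(0,1)$. If agent $0$ is open, it receives the whole good when $K=0$ and the share $t$ when $K\ge1$. The open agents of $U$ divide the rest equally. By \eqref{eq:unit}, an agent $i\in U$ has loss at most
\begin{equation}\label{eq:lossU}
z_i\Big((m-z_i)\ln2+z_0\ln\frac1{1-t}\Big).
\end{equation}
With $q=\Pr[K=0]$, the loss of agent $0$ is
\begin{equation}\label{eq:loss0}
z_0\Big((1-q)\ln\frac{y_0}{t}-q\ln\frac1{y_0}\Big)=z_0\Big(\ln\frac{y_0}t-q\ln\frac1t\Big).
\end{equation}

First try $t=1-2^{-y_0}<1/2$. Then \eqref{eq:lossU} equals $z_i(m-z_i+z_0y_0)\ln2\le z_i(1-z_i)\ln2\le c$, so only agent $0$ needs attention. For this choice, $\ln(y_0/t)$ equals $A(t):=\ln(\psi(t)/\ln2)$. There are three cases.

\emph{Case 1: $t\ge1/8$.} By the union bound, $q\ge1-m\ge z_0y_0$. So \eqref{eq:loss0} is at most
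\[
z_0A(t)-z_0^2y_0\ln\frac1t\ \le\ \frac{A(t)^2}{4y_0\ln(1/t)}
= c\cdot\frac{A(t)^2}{t(1-t)\psi(t)\psi(1-t)}
\ \le\ c\cdot\frac{A(t)^2}{t(1-t)(2\ln2)^2}.
\]
The last step uses log-convexity of $\psi$. It remains to check that $A(t)\le2\ln2\sqrt{t(1-t)}$ on $[1/8,1/2]$. The left side is positive and convex and the right side is concave, so it is enough to check the endpoints. At $1/2$ both sides equal $\ln2$. At $1/8$ the left side is below $0.433$ and the right side is above $0.458$.

\emph{Case 2: $t<1/8$ and $q\ge0.13$.} Here $y_0<\log_2(8/7)<1/5$ and $A(t)<0.433$. So \eqref{eq:loss0} is at most $0.87\cdot0.433-0.13\ln5<0.168<c$.

\emph{Case 3: $t<1/8$ and $q<0.13$.} Again $y_0<1/5$. Let $a=\max_{i\in U}z_i$. If $a\le1/2$, then $1-z_i\ge4^{-z_i}$ for all $i\in U$, which gives $q\ge1/4$. So $a>1/2$. The other agents of $U$ have total mass at most $1-a$, and hence $q\ge(1-a)a$. It follows that $z_i(1-z_i)\le a(1-a)<0.13$ for all $i\in U$.

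In this case we replace the parameter by $t=y_0$. Then \eqref{eq:loss0} is nonpositive. Since $\ln\frac1{1-y_0}\le\psi(1/5)y_0<1.12\,y_0$, the bound \eqref{eq:lossU} is at most $1.12\,z_i(1-z_i)<0.146<c$.
\end{proof}

For the second rule, let $\gamma(z)=(3/4)^{1/(2z)}$. This function is chosen so that
\begin{equation}\label{eq:gamma}
z\ln\gamma(z)=-\ln\frac2{\sqrt3}\qquad\text{for all }z\in(0,1].
\end{equation}

\begin{lemma}\label{lem:mean}
There is a sharing rule such that $\E[s_i\mid Z_i=1]\ge\gamma(z_i)y_i$ for every $i$.
\end{lemma}
\begin{proof}
Write $\gamma(z)=e^{-\kappa/z}$ with $\kappa=\frac12\ln\frac43$. Its tangent at $1/2$ is
\[
\ell(z)=\tfrac34+\beta\big(z-\tfrac12\big),\qquad \beta=3\kappa\in(1/e,\,1/2).
\]
We have $1/2<\ell<1$ on $[0,1]$. The function $\gamma$ is concave for $z\ge\kappa/2$ and is below $e^{-2}$ for smaller $z$. Hence $\gamma\le\ell$ on $(0,1]$.

Put $x_i=z_iy_i$. It suffices to achieve $\E[s_i]\ge x_i\ell(z_i)$. This is a transportation problem in which each outcome supplies its probability to its open agents. By the max-flow min-cut theorem, it is feasible if every nonempty set $I$ of agents satisfies
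\begin{equation}\label{eq:hall}
P(I):=1-\prod_{i\in I}(1-z_i)\ \ge\ \sum_{i\in I}x_i\ell(z_i).
\end{equation}

For $b>0$ let $f_b(z)=1-e^{-b\psi(z)}$. For $z\le1/2$, log-convexity of $\psi$ gives
\begin{equation}\label{eq:slope}
f_b'(z)=\frac{\psi'(z)}{\psi(z)}\cdot b\psi(z)e^{-b\psi(z)}\le\frac{\psi'(1/2)}{\psi(1/2)}\cdot\frac1e=\Big(\frac2{\ln2}-2\Big)\frac1e<\beta.
\end{equation}
Next, suppose that $0\le x'_i\le z_i<1$ for $i\in J$ and that $\sum_{i\in J}x'_i\le b$. Concavity of $1-e^{-u}$ gives
\begin{equation}\label{eq:jensen}
P(J)\ge1-\exp\Big(-\sum_{i\in J}x_i'\psi(z_i)\Big)\ge\sum_{i\in J}\frac{x_i'}{b}f_b(z_i).
\end{equation}

Let $a=\max_{i\in I}z_i$. Suppose $a\le1/2$. Since $f_1(1/2)=3/4$, \eqref{eq:slope} gives $f_1(z_i)\ge\ell(z_i)$. Now \eqref{eq:jensen} with $b=1$ proves \eqref{eq:hall}. If $a=1$, then $P(I)=1$ and \eqref{eq:hall} is clear.

So let $1/2<a<1$ and $b=1-a$. Let $J$ be $I$ without one agent attaining $a$, so that $P(I)=a+bP(J)$. If $\sum_{i\in J}x_i>b$, scale these numbers down to have sum $b$ and move the removed mass to the excluded agent. That agent has the largest value of $\ell$, and its mass stays at most $a$. In either case we obtain numbers $x_i'\le x_i$ with $\sum_{i\in J}x_i'\le b$ such that the right side of \eqref{eq:hall} is at most $a\ell(a)+\sum_{i\in J}x'_i\ell(z_i)$. With $r=a(1-\ell(a))>0$, it remains to show
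\begin{equation}\label{eq:rest}
r+bP(J)\ge\sum_{i\in J}x_i'\ell(z_i).
\end{equation}
A direct expansion gives
\begin{equation}\label{eq:pair}
r+b^2-b\ell(b)=(1-2\beta)\big(a-\tfrac12\big)^2\ge0.
\end{equation}

Suppose some agent of $J$ has $z_i\ge b$, and let $\zeta$ be the largest such value. Then $P(J)\ge\zeta$. By \eqref{eq:pair},
\[
\sum_{i\in J}x_i'\ell(z_i)\le b\ell(b)+b\beta(\zeta-b)\le r+b\zeta,
\]
which proves \eqref{eq:rest}. Otherwise $z_i<b<1/2$ for all $i\in J$. Since $f_b(b)=b$, \eqref{eq:slope} gives $f_b(z_i)\ge b-\beta(b-z_i)$. By \eqref{eq:jensen} and \eqref{eq:pair},
\[
r+bP(J)\ge\sum_{i\in J}\frac{x_i'}b\big(r+b^2-b\beta(b-z_i)\big)\ge\sum_{i\in J}x_i'\ell(z_i).\qedhere
\]
\end{proof}

\section{Meta Theorem}\label{sec:meta}

Fix disjoint sets $H,D\subseteq G$. Our relaxation has nonnegative variables $h_{ig}$ for $g\in H$, $x_{ig}$ for $g\in D$, and $z_i$. Variables for pairs with $v_{ig}=0$ are fixed to zero. The constraints are
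\begin{equation}\label{eq:relax}
z_i+\sum_{g\in H}h_{ig}=1,\qquad\sum_{i}h_{ig}\le1,\qquad x_{ig}\le z_i,\qquad\sum_ix_{ig}\le1.
\end{equation}
Let $N^+=\{i:z_i>0\}$. For $i\in N^+$ put $y_{ig}=x_{ig}/z_i$ and $V_i=v_i(y_i)$. We only consider points at which every $V_i$ is positive. The value of such a point is
\[
\val(h,z,x)=\sum_{i\in N}\sum_{g\in H}w_ih_{ig}\ln v_{ig}+\sum_{i\in N^+}w_iz_i\ln V_i.
\]

\begin{lemma}\label{lem:solve}
Suppose some $(H,D)$-allocation has positive Nash welfare. In time polynomial in the input size and $1/\vare$, we can find a point of \eqref{eq:relax} whose value is at least $\ln\NSW(O)-\vare$ for every $(H,D)$-allocation $O$.
\end{lemma}
\begin{proof}
For each agent $i$ with $v_i(D)>0$, take a geometric grid of ratio $1+\vare/2$, from its smallest positive value on $D$ up to $v_i(D)$. Write $z_i=\sum_Vz_{iV}$ and $x_{ig}=\sum_Vx_{iVg}$, where $V$ ranges over the grid. (The grid is empty if $v_i(D)=0$.) Require $0\le x_{iVg}\le z_{iV}$ and $v_i(x_{iV})\ge Vz_{iV}$, and replace $z_i\ln V_i$ in the objective by $\sum_Vz_{iV}\ln V$.

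This is a linear program of polynomial size. Rounding the utilities of $O$ down to the grid shows that its optimum is at least $\ln\NSW(O)-\vare/2$. Approximating each logarithm to within $\vare/4$ costs at most another $\vare/2$. Finally, $z_i\ln V_i\ge\sum_Vz_{iV}\ln V$ by concavity.
\end{proof}

The next theorem reduces the analysis to independent openings.

\begin{theorem}[Meta Theorem]\label{thm:meta}
Given a point of \eqref{eq:relax}, we can sample in polynomial time a set $S\subseteq N^+$ and an injection $\sigma:N\setminus S\to H$ such that
\[
\E\Big[\sum_{i\notin S}w_i\ln v_{i\sigma(i)}+F(S)\Big]\ \ge\ \sum_{i\in N}\sum_{g\in H}w_ih_{ig}\ln v_{ig}+\E[F(Q)],
\]
where $Q$ contains each agent $i$ independently with probability $z_i$.
\end{theorem}
\begin{proof}
Regard $z_i=1-\sum_gh_{ig}$ as a function of $h$, and let $\Phi(h)$ be the right side above. The term $\E[F(Q)]$ is multilinear in $z$. By Lemma \ref{lem:sub}, its mixed second derivatives are nonpositive.

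While $h$ is not integral, take a cycle of fractional edges in the bipartite graph on $N\cup H$. If there is none, take a maximal path of fractional edges. Alternately add and subtract $\lambda$ along it. Let $\lambda^-<0<\lambda^+$ be the extreme values that keep all edges in $[0,1]$. Choose one of the two at random so that $\E[\lambda]=0$. At least one more edge becomes integral.

The total at a vertex changes only if it is an endpoint of the path. Such a vertex has exactly one fractional edge, and all its other edges are zero. So all totals stay at most one, and an agent with $z_i=0$ keeps $z_i=0$.

At most two coordinates of $z$ change. If two change, then both endpoints are agents. The path then has even length, so these coordinates move in opposite directions. In all cases $\Phi$ is convex in $\lambda$, and the step does not decrease $\E[\Phi]$.

At the end $h$ is a matching $\sigma$. With $S$ the set of unmatched agents, $\Phi(h)$ is the expression inside the expectation on the left.
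\end{proof}

For each $g\in D$, the numbers $(y_{ig})_{i\in N^+}$ are requests in the sense of Section \ref{sec:one}. We can thus bound $\E[F(Q)]$ from below by applying a sharing rule to each good.

\section{Polarized Allocations}

In this section all weights are $1/n$. The algorithm is as follows.
\begin{enumerate}
\item Compute an injection $\tau:N\to G$ that maximizes $\prod_iv_{i\tau(i)}$, and let $H=\tau(N)$.
\item Let each agent $i$ in turn take its favorite remaining good $r_i\in G\setminus H$, if any is left. Let $D$ be the set of goods outside $H$ that are not taken.
\item Apply Lemma \ref{lem:solve} and Theorem \ref{thm:meta} to obtain $S$ and $\sigma$. Give $\sigma(i)$ to each $i\notin S$.
\item Compute a fractional allocation attaining $F(S)$ and round it by Fact \ref{fact:round}.
\end{enumerate}
Lemma \ref{lem:solve} applies because $\tau$ is an $(H,D)$-allocation of positive Nash welfare.

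We first show that agents who need only one good lose nothing by being restricted to $H$. This is a standard rematching argument.

\begin{lemma}\label{lem:rematch}
For every $T\subseteq N$ and injection $\pi:T\to G$, there is an injection $\pi':T\to H$ with $\prod_{i\in T}v_{i\pi'(i)}\ge\prod_{i\in T}v_{i\pi(i)}$.
\end{lemma}
\begin{proof}
Suppose $\pi(a_1)\notin H$. As long as $\tau(a_j)$ is in the image of $\pi$, define $a_{j+1}$ by $\pi(a_{j+1})=\tau(a_j)$. No agent repeats, because both maps are injective and $\pi(a_1)\notin H$. So the sequence stops at some $a_k$.

Replacing $\tau$ by $\pi$ on $a_1,\dots,a_k$ gives an injection on $N$. Since $\tau$ is optimal and has positive product, $\prod_jv_{a_j\tau(a_j)}\ge\prod_jv_{a_j\pi(a_j)}$. Replacing $\pi$ by $\tau$ on these agents gives an injection on $T$. Its product is no smaller, and it uses one fewer good outside $H$. Repeat.
\end{proof}

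\begin{lemma}\label{lem:reserve}
For every $\delta\le1/e$ and every $\delta$-polarized allocation $O$, there is an $(H,D)$-allocation $O'$ with $\ln\NSW(O')\ge\ln\NSW(O)-9\delta\ln(1/\delta)$.
\end{lemma}
\begin{proof}
We may assume $\NSW(O)>0$. Let each agent keep the better of $O_i\cap D$ and its best single good in $O_i$. By Lemma \ref{lem:rematch}, the agents who keep a single good can be moved into $H$ without lowering the product. This defines $O'$.

Let $\lambda_i$ be the drop in the log utility of agent $i$ before the rematching. Put $t_i=|O_i\setminus D|$ and $L=\ln(1/\delta)\ge1$. Note that $\sum_it_i\le2n$. There are three kinds of agents.

\emph{Agents whose best good is worth at least $(1-\delta)v_i(O_i)$.} Each has $\lambda_i\le2\delta$. Together they contribute at most $2\delta Ln$.

\emph{Agents whose goods are each worth at most $\delta v_i(O_i)$.} If $t_i\le1/(2\delta)$, then $\lambda_i\le-\ln(1-\delta t_i)\le2\delta t_i$. Now let $t_i>1/(2\delta)$. The bundle $O_i$ consists of $O_i\cap D$ and $t_i$ single goods, so $\lambda_i\le\ln(1+t_i)\le\ln(2t_i)$. Since $(\ln u)/u$ is decreasing for $u\ge e$, this is at most $2\delta Lt_i$. Together these agents contribute at most $4\delta Ln$.

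\emph{The remaining $k\le\delta n$ agents.} Each has $\lambda_i\le\ln(1+t_i)$. By concavity they contribute at most
\[
k\ln(1+2n/k)\le\delta n\ln(1+2/\delta)\le3\delta Ln.
\]
Adding the three bounds and dividing by $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Consider the point $(h,z,x)$ found in Step 3. Apply Lemma \ref{lem:log} to each good of $D$, with $Z_i$ the indicator of $i\in Q$. For $i\in N^+$, the numbers $b_{ig}=v_{ig}y_{ig}/V_i$ sum to one. When $i\in Q$, Jensen's inequality gives
\[
\ln v_i(s_i)\ge\ln V_i-\sum_{g:\,b_{ig}>0}b_{ig}\ln\frac{y_{ig}}{s_{ig}}.
\]
Multiply by $w_iZ_i$, take expectations and sum over $i$. This yields
\[
\E[F(Q)]\ge\sum_{i\in N^+}w_iz_i\ln V_i-\frac{\ln2}4.
\]

Every good of $D$ was available when agent $i$ took $r_i$. So $r_i$ makes up for whatever $i$ loses in Step 4. By Theorem \ref{thm:meta},
\[
\E[\ln\NSW(X)]\ge\val(h,z,x)-\frac{\ln2}4.
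\]
Lemmas \ref{lem:solve} and \ref{lem:reserve} give $\val(h,z,x)\ge\ln\NSW(O)-9\delta\ln(1/\delta)-\vare$.
\end{proof}

\section{Diffuse Instances and Dictator Tests}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $H=G\setminus D$ and $T_i=v_i(D)$. We may assume $\NSW(O)>0$. Apply Lemma \ref{lem:solve} and Theorem \ref{thm:meta} to obtain $(h,z,x)$, $S$ and $\sigma$.

We use the following operation twice. Given a fractional allocation $s$ of $D$ to a set of agents, scale it by $1-\vare$. Then give each agent of the set an extra $\vare/d$ of every good of $D$ that it values positively. The result $\bar s$ is feasible by Definition \ref{def:diff}(a), and
\begin{equation}\label{eq:insure}
v_i(\bar s_i)=(1-\vare)v_i(s_i)+\vare T_i/d.
\end{equation}

We first bound $\E[F(Q)]$. For each good $g\in D$, apply Lemma \ref{lem:mean} to the agents with $y_{ig}>0$. Apply the operation above to the resulting allocation to $Q$. Fix $i\in N^+$, condition on $i\in Q$, and let $U=v_i(\bar s_i)$. Then $U\ge\vare T_i/d$ always, and its mean $\mu$ is at least $(1-\vare)\gamma(z_i)V_i$.

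The shares of a good depend only on the agents who value it. So changing $Z_k$, for $k\ne i$, changes $U$ by at most $\omega_k=v_i(\{g\in D:v_{kg}>0\})$. By Definition \ref{def:diff}, $\omega_k\le\delta T_i$ and $\sum_{k\ne i}\omega_k\le dT_i$. The variables $Z_k$ are independent, so the Efron--Stein inequality gives
\[
\mathrm{Var}(U)\le\sum_{k\ne i}\omega_k^2\le d\delta T_i^2.
\]
A second-order expansion of the logarithm at $\mu$ now gives
\[
\E[\ln U]\ge\ln\mu-\frac{\mathrm{Var}(U)}{2(\vare T_i/d)^2}\ge\ln\mu-\frac{d^3\delta}{2\vare^2}\ge\ln V_i+\ln\gamma(z_i)-3\vare.
\]
Multiply by $w_iz_i$, sum over $i$ and use \eqref{eq:gamma}. We obtain
\[
\E[F(Q)]\ge\sum_{i\in N^+}w_iz_i\ln V_i-\ln\frac2{\sqrt3}-3\vare.
\]

The algorithm gives $\sigma(i)$ to each $i\notin S$. It computes an allocation $s$ attaining $F(S)$ and rounds $\bar s$ by Fact \ref{fact:round}. Agent $i$ loses at most $\delta T_i\le\vare T_i/d$ in the rounding, so by \eqref{eq:insure} it keeps at least $(1-\vare)v_i(s_i)$. This costs at most $2\vare$ in log welfare. Theorem \ref{thm:meta} and Lemma \ref{lem:solve} complete the proof.
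\end{proof}

The configuration LP gives each agent a distribution over bundles, uses each good at most once in expectation, and maximizes the expected weighted sum of log utilities. The next example shows that our constant is the best possible relative to this LP.

\begin{proposition}\label{prop:gap}
There are unweighted instances with a $(2,\frac1{n-1})$-diffuse set $D$ on which the configuration LP has integrality gap tending to at least $2/\sqrt3$. This holds even if the LP may use only single goods outside $D$ and subsets of $D$.
\end{proposition}
\begin{proof}
Let $n$ be even. There are $n/2$ large goods, worth $M$ to everyone. For each pair of agents, $D$ has one good that is worth $1$ to these two and $0$ to the others. In the LP, each agent takes all its $n-1$ small goods with probability $1/2$, and a uniformly random large good otherwise. This corresponds to Nash welfare $\sqrt{M(n-1)}$.

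For large enough $M$, an optimal allocation gives the large goods to distinct agents. The other $n/2$ agents value $\binom n2-\binom{n/2}2=n(3n-2)/8$ small goods in total. By the AM--GM inequality, the optimum is at most $\sqrt{(M+n-1)(3n-2)/4}$. Let $M\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Consequences for Hardness Reductions}

The logarithm of any positive Nash welfare is polynomially bounded in the input length. So if we repeat either algorithm polynomially many times and keep the best outcome, its guarantee holds with high probability, up to a further $\vare$. A gap problem with a larger gap is then in RP, provided that its YES allocations are of the required form.

The reduction of \cite{V1} has this form. There, each agent is indexed by a vertex and a string in $\{0,1,2\}^R$. A small good corresponds to an outcome of a random experiment that names four agents, and it is worth the probability of that outcome to each of them. Each of the four agents is uniformly distributed. Given the vertices, any two of the four strings are independent and uniform.

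Let $D$ be the set of small goods. Then $v_i(D)\ge1/n$. A single good is worth at most $3^{-R}/n$, and the goods shared by two given agents are worth at most $12\cdot3^{-R}/n$. So $D$ is $(4,12\cdot3^{-R})$-diffuse, where $R$ can be taken arbitrarily large. The YES bound of \cite{V1} is attained by an allocation in which each agent has one large good, one dummy good, or only small goods. This is a $(G\setminus D,D)$-allocation.

The same calculation applies to every balanced pairwise independent test with $d$ queries over an alphabet of size $k\ge2$, and gives $\delta=d^2k^{-R}$. By Theorem \ref{thm:diff}, no such test in this construction proves hardness above $2/\sqrt3$, unless $\mathrm{NP}=\mathrm{RP}$. Theorem \ref{thm:pol} gives the limit $2^{1/4}$ for all reductions to the unweighted problem whose YES allocations are $\delta$-polarized for arbitrarily small $\delta$.

\section{Conclusion and Future Work}

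The choice between one large good and many small goods does not by itself make Nash welfare hard to approximate within a factor near $e^{1/e}$. It costs at most $2^{1/4}$ on unweighted instances, and at most $2/\sqrt3$ when the small goods are diffuse.

Two questions remain. The first is whether $2/\sqrt3$ can be achieved against all polarized allocations. The second, which matters more, is how to handle bundles made of a few goods of comparable value. For these, setting aside $2n$ goods is no longer cheap, and a fractional share of a good cannot be treated as a sure gain.

\end{document}
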